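# A short proof of the Bourgain–Brezis–Mironescu–Dávila formula on compact Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuml and Mordhorst proved that, on a compact Riemannian manifold, the Sobolev seminorm and the total variation are limits of nonlocal energies with decreasing radial kernels. We give a short proof by duality on the unit sphere bundle. One identity yields both the upper and the lower bound, for every $p\ge1$ and every $f\in L^p$, whether or not the limit is finite. The proof uses no smooth approximation of $f$ and no covering argument. It also shows that the kernels need not be monotone.

## 1. Introduction

Let $M$ be a compact connected smooth Riemannian manifold without boundary, of dimension $n\ge1$, with distance $d$ and volume measure $dx$. Fix $1\le p<\infty$. For $f\in L^p(M)$ define $[f]\in[0,\infty]$ as follows. If $p>1$, then $[f]=\|\nabla f\|_{L^p}$ for $f\in W^{1,p}(M)$, and $[f]=\infty$ otherwise. If $p=1$, then
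$$
[f]=|Df|(M)=\sup\Big\{\int_M f\operatorname{div}Y\,dx:\ Y\text{ a smooth vector field},\ |Y|\le1\Big\},
$$
and $f\in BV(M)$ means that this number is finite. Put
$$
\omega=\mathcal H^{n-1}(\mathbb S^{n-1}),\qquad K=K_{p,n}=\frac1\omega\int_{\mathbb S^{n-1}}|u_1|^p\,d\mathcal H^{n-1}(u)>0 .
$$

**Theorem 1.** *Let $\rho_\sigma:(0,\infty)\to[0,\infty)$, $0<\sigma<1$, be Borel functions. Suppose that the measures $dm_\sigma(r)=\omega\rho_\sigma(r)r^{n-1}dr$ satisfy*
$$
m_\sigma((0,\infty))=1,\qquad \lim_{\sigma\to0}m_\sigma([\delta,\infty))=0\quad\text{for every }\delta>0. \tag{1}
$$
*Then, for every $f\in L^p(M)$,*
$$
E_\sigma(f):=\int_M\int_M\frac{|f(x)-f(y)|^p}{d(x,y)^p}\,\rho_\sigma(d(x,y))\,dy\,dx\ \longrightarrow\ K[f]^p\qquad(\sigma\to0).
$$
*In particular, $\liminf_{\sigma\to0}E_\sigma(f)<\infty$ if and only if $f\in W^{1,p}(M)$ when $p>1$, and if and only if $f\in BV(M)$ when $p=1$.*

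### Previous work

On smooth bounded Euclidean domains, the formula is due to Bourgain, Brezis and Mironescu [BBM] for Sobolev functions and to Dávila [Da] for $BV$ functions.

Kreuml and Mordhorst [KM, Theorem 1.1] proved Theorem 1 for kernels that, in addition to (1), are decreasing and tend to $0$ locally uniformly. They remark that monotonicity seems unnecessary. Theirs is the only proof of their full statement that we know. It uses:

- a decomposition of $M$ into almost Euclidean pieces with negligible boundaries;
- weighted $BV$ spaces, and smooth approximation in $W^{1,p}(M)$ and $BV(M)$;
- weak-\* compactness of the energy measures;
- mollification in charts, with a comparison between a kernel and its dilates;
- a separate regularization argument to show that bounded energy forces $[f]<\infty$.

Górny [Go] and Han and Pinamonti [HP] obtained exact limits on certain metric measure spaces, using Cheeger's differentiation theorem and blow-ups. These results concern $p>1$, and [HP] also assumes decreasing kernels. Oleinik [Ol] treats $p\ge1$ and some non-monotone kernels on metric measure spaces, and obtains two-sided bounds up to a constant. Alonso Ruiz and Baudoin [AB] proved a heat kernel analogue of the $BV$ formula.

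The closest work is that of Bleher, Brazke and Nill [BBN]. They replace Euclidean translations by the geodesic flow, and prove the case $p=1$ of Proposition 4 below for oriented $M$ with $n\ge2$. Their upper bound uses smooth approximation in $BV(M)$. Their lower bound is deduced from the Kreuml–Mordhorst theorem, so it does not give a new proof of that theorem.

### What is new

We use the same geodesic difference quotients as [BBN], but reverse the implication. We compute their limit directly for all $p\ge1$, by a dual formula for $[f]$ on the sphere bundle (Lemma 3) and the identity (6). Theorem 1 then follows by integrating over the radius.

None of the five ingredients listed above is needed. The two extra hypotheses on the kernels disappear, which confirms the remark in [KM]. The whole proof is Section 3, and it relies only on the textbook facts in Section 2.

Two of the devices are classical. Moving a difference quotient onto a test function is the usual way to characterize Sobolev functions by translations [Br, Proposition 9.3], and it is used in [BBM]. Here the sharp constant comes from letting the test function depend on the direction as well as the point. Lemma 2 is the identity behind the continuity equation of kinetic theory (compare [SZ]), together with Liouville's theorem. We include its short proof.

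## 2. Notation and standard facts

Let $q\in(1,\infty]$ be the exponent conjugate to $p$. For continuous functions and vector fields, $\|\cdot\|_\infty$ always means the supremum norm, so it does not depend on a measure.

Let $SM=\{(x,v):v\in T_xM,\ |v|=1\}$ be the unit sphere bundle. Write $dv$ for the uniform probability measure on the fibre $S_x$, and put $d\mu=dv\,dx$. Norms of functions on $SM$ are taken with respect to $\mu$. By rotation invariance, for $w\in T_xM$,
$$
\int_{S_x}|\langle w,v\rangle|^p\,dv=K|w|^p,\qquad n\int_{S_x}\langle w,v\rangle\,v\,dv=w. \tag{2}
$$

Let $\varphi_t$ be the geodesic flow on $SM$, and let $X\psi=\frac{d}{dt}\big|_{t=0}\psi\circ\varphi_t$ be its generator. To each $\psi\in C^\infty(SM)$ we associate a smooth vector field on $M$,
$$
V\psi(x)=\int_{S_x}\psi(x,v)\,v\,dv .
$$
We fix a Borel representative of $f\in L^p(M)$ and regard it also as a function on $SM$ that does not depend on $v$. For $r>0$ put
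$$
D_rf=\frac{f\circ\varphi_r-f}{r},\qquad\text{that is,}\qquad D_rf(x,v)=\frac{f(\exp_x rv)-f(x)}{r}.
$$

Besides the divergence theorem, we use three standard facts.

**(A) Duality.** If $\lambda$ is a finite Borel measure on a manifold $N$ and $h\in L^p(\lambda)$, then
$$
\|h\|_{L^p(\lambda)}=\sup\Big\{\int_N h\psi\,d\lambda:\ \psi\in C_c^\infty(N),\ \|\psi\|_{L^q(\lambda)}\le1\Big\}.
$$
For $p=1$ the constraint is $\sup|\psi|\le1$.

**(B) Riesz representation.** We have $[f]<\infty$ if and only if the functional $Y\mapsto\int_M f\operatorname{div}Y\,dx$ on smooth vector fields is bounded for the norm $\|Y\|_q$. In that case there are a finite Borel measure $\nu$ on $M$ and a Borel vector field $G$ such that
$$
-\int_M f\operatorname{div}Y\,dx=\int_M\langle G,Y\rangle\,d\nu\quad\text{for all smooth }Y,\qquad [f]^p=\int_M|G|^p\,d\nu .
$$
For $p>1$ this is $(L^q)^*=L^p$ together with the definition of the weak gradient, and $d\nu=dx$, $G=\nabla f$. For $p=1$ it is the Riesz theorem for vector measures [EG, §1.8], read in local orthonormal frames, and $\nu=|Df|$, $|G|=1$; see also [GP].

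**(C) Polar coordinates** [Ch, Chapter III]. Let $J_r(x,v)$ be the Jacobian of $\exp_x$ at $rv$ if $r$ is less than the cut distance in the direction $v$, and let $J_r(x,v)=0$ otherwise. Then $d(x,\exp_x rv)=r$ wherever $J_r(x,v)\neq0$, and for Borel $h\ge0$,
$$
\int_M h(y)\,dy=\omega\int_0^\infty\!\!\int_{S_x}h(\exp_x rv)\,J_r(x,v)\,dv\;r^{n-1}dr .
$$
The function $J$ is bounded, because $\exp$ is smooth, $M$ is compact, and $J_r=0$ for $r>\operatorname{diam}M$. Moreover $J_r\to1$ uniformly on $SM$ as $r\to0$, because the injectivity radius is positive and $d(\exp_x)_0$ is the identity.

## 3. The proof

**Lemma 2.** *For $\psi\in C^\infty(SM)$ and $x\in M$,*
$$
\int_{S_x}X\psi(x,v)\,dv=\operatorname{div}V\psi\,(x). \tag{3}
$$
*Consequently, $\varphi_t$ preserves $\mu$.*

*Proof.* Extend each $v\in S_x$ to a unit vector field $\tilde v$ near $x$, by parallel transport along the geodesics issuing from $x$. Put $\psi_v(y)=\psi(y,\tilde v(y))$. Parallel transport is an isometry, so near $x$
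$$
V\psi=\int_{S_x}\psi_v\,\tilde v\,dv .
$$
The covariant derivative of $\tilde v$ vanishes at $x$, and the geodesic $t\mapsto\exp_x tv$ has velocity $\tilde v$. Therefore
$$
\operatorname{div}(\psi_v\tilde v)(x)=\frac{d}{dt}\Big|_{t=0}\psi_v(\exp_x tv)=X\psi(x,v).
$$
Integrating in $v$ gives (3).

By (3) and the divergence theorem, $\int X\psi\,d\mu=0$ for every smooth $\psi$. Hence $\frac{d}{dt}\int\psi\circ\varphi_t\,d\mu=\int X(\psi\circ\varphi_t)\,d\mu=0$, so $\mu$ is invariant. $\square$

In particular, $D_rf\in L^p(\mu)$. Using (3), define a linear functional on $C^\infty(SM)$ by
$$
\Lambda(\psi)=-\int_{SM}f\,X\psi\,d\mu=-\int_M f\operatorname{div}V\psi\,dx, \tag{4}
$$
and put $\|\Lambda\|=\sup\{\Lambda(\psi):\|\psi\|_q\le1\}\in[0,\infty]$.

**Lemma 3.** *For every $f\in L^p(M)$ we have $\|\Lambda\|^p=K[f]^p$.*

*Proof.* Suppose that $\|\Lambda\|<\infty$. Given a smooth vector field $Y$, take $\psi(x,v)=n\langle Y(x),v\rangle$. Then $V\psi=Y$ by (2), and $\|\psi\|_q\le n\|Y\|_q$. So $|\int f\operatorname{div}Y\,dx|\le n\|\Lambda\|\,\|Y\|_q$, and (B) gives $[f]<\infty$. Thus the lemma holds when $[f]=\infty$.

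Now let $[f]<\infty$. By (4) and (B),
$$
\Lambda(\psi)=\int_M\langle G,V\psi\rangle\,d\nu=\int_M\int_{S_x}\langle G(x),v\rangle\,\psi(x,v)\,dv\,d\nu(x). \tag{5}
$$
Apply (A) to the measure $dv\,d\nu$ on $SM$. The admissible test functions are exactly those in the definition of $\|\Lambda\|$: for $p>1$ this measure is $\mu$, and for $p=1$ the constraint is $\sup|\psi|\le1$. With (2) we obtain
$$
\|\Lambda\|^p=\int_M\int_{S_x}|\langle G(x),v\rangle|^p\,dv\,d\nu(x)=K\int_M|G|^p\,d\nu=K[f]^p.\qquad\square
$$

**Proposition 4.** *For every $f\in L^p(M)$,*
$$
\lim_{r\to0}\|D_rf\|_p^p=\sup_{r>0}\|D_rf\|_p^p=K[f]^p .
$$

*Proof.* Let $\psi\in C^\infty(SM)$ with $\|\psi\|_q\le1$, and average it along the flow:
$$
\psi_r=\frac1r\int_0^r\psi\circ\varphi_{-t}\,dt .
$$
This function is smooth. We have $\|\psi_r\|_q\le1$ by Minkowski's inequality and the invariance of $\mu$. Also $X\psi_r=(\psi-\psi\circ\varphi_{-r})/r$, by the fundamental theorem of calculus. Using the invariance of $\mu$ again,
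$$
\int_{SM}(D_rf)\,\psi\,d\mu=\int_{SM}f\,\frac{\psi\circ\varphi_{-r}-\psi}{r}\,d\mu=\Lambda(\psi_r). \tag{6}
$$

The right side of (6) is at most $\|\Lambda\|$. Taking the supremum over $\psi$ and using (A), we get $\|D_rf\|_p\le\|\Lambda\|$ for every $r>0$.

The left side of (6) is at most $\|D_rf\|_p$. As $r\to0$, the middle term tends to $\Lambda(\psi)$, because $(\psi\circ\varphi_{-r}-\psi)/r\to-X\psi$ uniformly. Taking the supremum over $\psi$, we get $\|\Lambda\|\le\liminf_{r\to0}\|D_rf\|_p$.

Lemma 3 completes the proof. $\square$

**Proof of Theorem 1.** By (C) and Tonelli's theorem,
$$
E_\sigma(f)=\int_0^\infty H(r)\,dm_\sigma(r),\qquad\text{where}\quad H(r)=\int_{SM}|D_rf|^pJ_r\,d\mu . \tag{7}
$$
Put $L=K[f]^p$. Since $J_r\to1$ uniformly, Proposition 4 gives $H(r)\to L$ as $r\to0$.

For every $\delta>0$,
$$
E_\sigma(f)\ge m_\sigma((0,\delta))\inf_{0<r<\delta}H(r). \tag{8}
$$
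Let $\sigma\to0$ and then $\delta\to0$. By (1), $\liminf_{\sigma\to0}E_\sigma(f)\ge L$. This settles the case $L=\infty$.

If $L<\infty$, Proposition 4 gives $H\le L\sup J$ everywhere, so
$$
E_\sigma(f)\le\sup_{0<r<\delta}H(r)+m_\sigma([\delta,\infty))\,L\sup J .
$$
The same two limits give $\limsup_{\sigma\to0}E_\sigma(f)\le L$. $\blacksquare$

## 4. Consequences

This section is not needed for Theorem 1. We first recover the other two limit theorems of [KM], their Corollary 1.2 and Theorem 3.3.

**Corollary 5.** *For every $f\in L^p(M)$,*
$$
\lim_{s\to1^-}(1-s)\int_M\int_M\frac{|f(x)-f(y)|^p}{d(x,y)^{n+sp}}\,dy\,dx=\frac{\omega K}{p}\,[f]^p .
$$

*Proof.* Let $R=\operatorname{diam}M$ and $\sigma=1-s$. Take $\rho_\sigma(r)=\omega^{-1}\sigma p\,R^{-\sigma p}\,r^{\sigma p-n}$ for $r\le R$, and $\rho_\sigma(r)=0$ for $r>R$. Then $m_\sigma((0,\delta))=(\delta/R)^{\sigma p}$ for $\delta\le R$, so (1) holds. Apply Theorem 1 and note that $R^{-\sigma p}\to1$. $\square$

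**Corollary 6.** *Assume (1) and $[f]<\infty$. As $\sigma\to0$, the measures*
$$
e_\sigma(A)=\int_A\int_M\frac{|f(x)-f(y)|^p}{d(x,y)^p}\,\rho_\sigma(d(x,y))\,dy\,dx
$$
*converge weakly to $K|\nabla f|^p\,dx$ if $p>1$, and to $K|Df|$ if $p=1$.*

*Proof.* In both cases the claimed limit is $e=K|G|^p\nu$. Let $U\subset M$ be open, and let $SU$ be the part of $SM$ over $U$. For $\psi\in C_c^\infty(SU)$ with $\|\psi\|_q\le1$, letting $r\to0$ in (6) gives
$$
\Lambda(\psi)\le\liminf_{r\to0}\|D_rf\|_{L^p(SU)} .
$$
By (5), (A) and (2), the supremum of the left side over such $\psi$ is $e(U)^{1/p}$. Formulas (7) and (8) remain true with $e_\sigma(U)$ in place of $E_\sigma(f)$ and $SU$ in place of $SM$. Hence $\liminf_{\sigma\to0}e_\sigma(U)\ge e(U)$. Since $e_\sigma(M)\to e(M)$ by Theorem 1, the portmanteau theorem gives the result. $\square$

The same identity gives $\Gamma$-convergence, which in the Euclidean case is due to Ponce [Po].

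**Corollary 7.** *Assume (1). If $f_\sigma\to f$ in $L^p(M)$, then $\liminf_{\sigma\to0}E_\sigma(f_\sigma)\ge K[f]^p$. Hence $E_\sigma$ $\Gamma$-converges in $L^p(M)$ to $K[\,\cdot\,]^p$.*

*Proof.* Apply (6) to $f_\sigma$. As $(r,\sigma)\to(0,0)$, the middle term tends to $\Lambda(\psi)$, where $\Lambda$ is the functional of $f$. So Lemma 3 gives
$$
\liminf_{(r,\sigma)\to(0,0)}\|D_rf_\sigma\|_p^p\ge K[f]^p .
$$
Now apply (8) to $f_\sigma$, and let $\sigma\to0$ and then $\delta\to0$. This proves the inequality. By Theorem 1, constant sequences are recovery sequences. $\square$

## References

[AB] P. Alonso Ruiz and F. Baudoin, *Yet another heat semigroup characterization of BV functions on Riemannian manifolds*, Ann. Fac. Sci. Toulouse Math. 32 (2023), 577–606.

[BBM] J. Bourgain, H. Brezis and P. Mironescu, *Another look at Sobolev spaces*, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439–455.

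[BBN] M. Bleher, D. Brazke and S. Nill, *A Riemannian autocorrelation function and its application to non-local isoperimetric energies*, arXiv:2601.10481 (2026).

[Br] H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.

[Ch] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.

[Da] J. Dávila, *On an open question about functions of bounded variation*, Calc. Var. Partial Differential Equations 15 (2002), 519–527.

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[Go] W. Górny, *Bourgain–Brezis–Mironescu approach in metric spaces with Euclidean tangents*, J. Geom. Anal. 32 (2022).

[GP] B. Güneysu and D. Pallara, *Functions with bounded variation on a class of Riemannian manifolds with Ricci curvature unbounded from below*, Math. Ann. 363 (2015), 1307–1331.

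[HP] B.-X. Han and A. Pinamonti, *On the asymptotic behaviour of the fractional Sobolev seminorms in metric measure spaces: Bourgain–Brezis–Mironescu's theorem revisited*, arXiv:2110.05980 (2021).

[KM] A. Kreuml and O. Mordhorst, *Fractional Sobolev norms and BV functions on manifolds*, Nonlinear Anal. 187 (2019), 450–466; arXiv:1805.04425. Numbering follows the arXiv version.

[Ol] R. D. Oleinik, *On estimates of the Bourgain–Brezis–Mironescu type in the singular context*, arXiv:2510.18720 (2025).

[Po] A. C. Ponce, *A new approach to Sobolev spaces and connections to Γ-convergence*, Calc. Var. Partial Differential Equations 19 (2004), 229–255.

[SZ] O. Sarbach and T. Zannias, *Relativistic kinetic theory: an introduction*, arXiv:1303.2899 (2013).
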